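\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Two-Particle Bound States at Neumann Walls: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a bound pair of quantum particles confined to $(0,\infty)^k\times\R^{d-k}$ by $k$ Neumann walls. Roos and Seiringer showed that each wall strictly lowers the ground state energy, that the essential spectrum begins at the ground state energy for $k-1$ walls, and that only finitely many eigenvalues lie below it. We give a short proof of these results under the same assumptions. First, one Green's identity produces both a half-line of spectrum and a state below it. Second, one partition of unity and Hardy's inequality show that the spectrum below the half-line is finite. Neither exponential decay nor uniqueness of ground states is used.
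\end{abstract}

\section{Introduction and Main Results}

A Neumann wall cannot trap a free particle, but it does trap two particles that are bound to each other. If there are several mutually orthogonal walls, each of them lowers the energy of the pair, which therefore settles near their intersection. The purpose of this paper is to give a short and self-contained proof of this effect, and of the fact that it creates only finitely many bound states.

For two particles of equal mass on a half-line, binding was shown by Linde \cite{Linde} for a harmonic interaction and by Kerner and M\"uhlenbruch \cite{KM} for a hard-wall interaction. Egger, Kerner and Pankrashkin \cite{EKP} treated general interactions on the half-line and proved that the discrete spectrum is finite. The result for arbitrary masses, dimensions and numbers of walls is due to Roos and Seiringer \cite{RS}, whose setting we now recall.

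Two particles with masses $m_a,m_b>0$ and positions $x^a,x^b\in(0,\infty)^k\times\R^{d-k}$ interact through a potential $V(x^a-x^b)$. Put $M=m_a+m_b$ and $\mu=m_am_b/M$. Let $y=x^a-x^b\in\R^d$, and let $z\in\R^k$ consist of the first $k$ components of the center of mass. The other components of the center of mass move freely and are discarded. For $0\le k\le d$, this leaves the configuration space
\begin{equation}
\Omega_k=\Big\{(z,y)\in\R^k\times\R^d \;\Big|\; -\frac{M}{m_b}z_j<y_j<\frac{M}{m_a}z_j\ \text{ for } 1\le j\le k\Big\}
\end{equation}
and the operator $H_k$ in $L^2(\Omega_k)$ with quadratic form
\begin{equation}
h_k[\varphi]=\int_{\Omega_k}\Big(\frac1{2M}|\nabla_z\varphi|^2+\frac1{2\mu}|\nabla_y\varphi|^2+V(y)|\varphi|^2\Big),
\qquad D[h_k]=H^1(\Omega_k).
\end{equation}
In particular, $\Omega_0=\R^d$ and $H_0=-\frac1{2\mu}\Delta+V$. We write $E^k=\inf\sigma(H_k)$. Throughout, we work under the hypotheses of \cite{RS}.

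\begin{assumption}\label{ass}
The potential $V:\R^d\to\R$ has the following properties.
\begin{enumerate}[(i)]
\item $V\in L^r(\R^d)+L^\infty(\R^d)$, with $r=1$ for $d=1$, $r>1$ for $d=2$, and $r\ge d/2$ for $d\ge3$.
\item $E^0$ is negative and is an eigenvalue of $H_0$.
\item $\liminf_{|y|\to\infty}V(y)\ge0$.
\item $V$ is a symmetric function of $y_1,\dots,y_d$.
\end{enumerate}
\end{assumption}

\begin{remark}
By (i), the potential term is infinitesimally form bounded with respect to the kinetic energy; see Lemma~\ref{lem:form} in the Appendix. Hence $h_k$ is closed and bounded from below, and $H_k$ is well defined.
\end{remark}

The first result locates the essential spectrum and shows that every wall lowers the energy.

\begin{theorem}[Roos, Seiringer]\label{thm:main}
Let Assumption~\ref{ass} hold and let $1\le k\le d$. Then $\ess(H_k)=[E^{k-1},\infty)$, and $E^k$ is an isolated eigenvalue of $H_k$. In particular, $E^d<E^{d-1}<\dots<E^0<0$.
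\end{theorem}

The second result concerns the number of bound states.

\begin{theorem}[Roos, Seiringer]\label{thm:finite}
Let Assumption~\ref{ass} hold and let $1\le k\le d$. Counted with multiplicity, only finitely many eigenvalues of $H_k$ lie below $\ess(H_k)$.
\end{theorem}

In \cite{RS}, the essential spectrum is found by means of a Weyl sequence, Neumann bracketing and an inductive analysis of truncated operators. Binding is deduced from a trial function and the uniqueness of the ground state. Finiteness requires three nested localizations, a reduction to a one-dimensional operator, and the estimates of Agmon and Bargmann.

Our proof has two steps. The Weyl sequence and the binding argument are both replaced by the identity in Lemma~\ref{lem:green}. Everything else is replaced by a single localization into cones. Its error decays like the inverse square of the distance to the corner, and has a small coefficient along the $k$ half-lines on which the pair can escape at energy $E^{k-1}$. For this reason we only need to know that the ground states of $H_{k-1}$ are square integrable, and not how fast they decay.

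The individual tools have a long history. The exponential trial function is the one used in \cite{Linde,RS}. Perturbing a trial function whose energy tends to the threshold is an idea of Goldstone and Jaffe \cite{GJ}, and obtaining spectrum from bounded solutions is the idea of Shnol's theorem (see \cite{CFKS}). Section~\ref{sec:finite} adapts the geometric method for $N$-body operators with two-cluster thresholds, developed by Zhislin and Vugal'ter \cite{Zh,VZ77}, Simon \cite{Simon} and Sigal \cite{Sigal}. For logarithmic cutoffs in that context, see \cite{VZ82,BBV}. The spectral gap of $H_{k-1}$ also enters in \cite{EKP,RS}. What is new here is the way these tools are combined for the present problem.

\begin{remark}\label{rem:scale}
From now on we use $\sqrt{2M}\,z$ and $\sqrt{2\mu}\,y$ as variables, and keep the names $z$, $y$ and $V$. This unitary rescaling preserves Assumption~\ref{ass}. With $\alpha=\sqrt{m_a/m_b}$ and $\ell(s)=\max\{\alpha s,-s/\alpha\}\ge0$, it gives
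\begin{equation}
\Omega_k=\{(z,y)\mid z_j>\ell(y_j)\text{ for }1\le j\le k\},
\qquad
h_k[\varphi]=\int_{\Omega_k}\big(|\nabla\varphi|^2+V|\varphi|^2\big).
\end{equation}
By Lemma~\ref{lem:form}, there is a constant $C$ such that
\begin{equation}\label{eq:coercive}
h_k[\varphi]\ge\tfrac12\|\nabla\varphi\|^2-C\|\varphi\|^2 .
\end{equation}
For $k\ge1$ we write $t=z_k$ and $X=(z_1,\dots,z_{k-1},y)$, so that
\begin{equation}
\Omega_k=\{(X,t)\mid X\in\Omega_{k-1},\ t>\ell(y_k)\}.
\end{equation}
Note that in $\Omega_{k-1}$ the variable $y_k$ ranges over all of $\R$.
\end{remark}

\begin{remark}\label{rem:tools}
The sets $\Omega_k$ are convex. We use two standard facts about a convex open set $\Omega\subset\R^n$ \cite[Theorems 3.22 and 6.3]{AF}. The restrictions of functions in $C_c^\infty(\R^n)$ are dense in $H^1(\Omega)$, and if $\Omega$ is bounded, then $H^1(\Omega)$ embeds compactly into $L^2(\Omega)$. We also use Hardy's inequality
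\begin{equation}\label{eq:hardy}
\int_0^\infty|f'(t)|^2\dd t\ge\int_0^\infty\frac{|f(t)|^2}{4t^2}\dd t
\qquad\text{for } f\in H^1((0,\infty))\text{ with } f(0)=0 .
\end{equation}
\end{remark}

In Section~\ref{sec:main} we reduce both theorems to two propositions and prove the first of them. The second is proved in Section~\ref{sec:finite}. The Appendix verifies the form bound on $V$.

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:finite}}\label{sec:main}

Let $N(H_k,E)$ be the dimension of the spectral subspace of $H_k$ for the interval $(-\infty,E)$. The theorems follow from the next two statements.

\begin{proposition}\label{prop:upper}
Let $1\le k\le d$, and let $E$ be an eigenvalue of $H_{k-1}$. Then $[E,\infty)\subset\sigma(H_k)$ and $E^k<E$.
\end{proposition}

\begin{proposition}\label{prop:lower}
Let $0\le k\le d$ and $E<0$. If $k\ge1$, assume that $H_{k-1}\ge E$ and $E\notin\ess(H_{k-1})$. Then $N(H_k,E)<\infty$.
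\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:finite}]
We show by induction that $E^k$ is a negative, isolated eigenvalue of $H_k$ of finite multiplicity. For $k=0$, this follows from Assumption~\ref{ass}(ii) and Proposition~\ref{prop:lower} with $E=E^0/2$.

If the claim holds for $k-1$, both propositions apply with $E=E^{k-1}$. Thus $\sigma(H_k)$ contains $[E^{k-1},\infty)$, and the rest of it is a non-empty finite set of eigenvalues of finite multiplicity. This proves the claim for $k$, together with all assertions of the two theorems for $H_k$.
\end{proof}

In what follows, inner products are antilinear in the first argument, and
\begin{equation}
q[\varphi,\Psi]=h_k[\varphi,\Psi]-E\,(\varphi,\Psi),\qquad q[\varphi]=q[\varphi,\varphi].
\end{equation}

\subsection{A Green's identity}

Let $\psi$ be a normalized eigenfunction of $H_{k-1}$ with eigenvalue $E$. Since $V$ is real, we may take $\psi$ real. For $w\in\mathbb C$ with $\gamma=\operatorname{Re}w>0$, define $\Psi_w\in H^1(\Omega_k)$ by
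\begin{equation}
\Psi_w(X,t)=e^{-wt}\psi(X).
\end{equation}
We abbreviate $\ell=\ell(y_k)$ and $\ell'=\ell'(y_k)$. Integration over $t$ gives
\begin{equation}\label{eq:norm}
\|\Psi_w\|^2=\frac1{2\gamma}\int_{\Omega_{k-1}}e^{-2\gamma\ell}\psi^2 .
\end{equation}
For $\varphi\in H^1(\Omega_k)$ and almost every $X$, the function $\varphi(X,\cdot)$ lies in $H^1((\ell,\infty))$. Its boundary value $T\varphi(X)=\varphi(X,\ell)$ satisfies $|T\varphi|^2\le\int_\ell^\infty(|\varphi|^2+|\partial_t\varphi|^2)\dd t$, and hence
\begin{equation}\label{eq:trace}
\|T\varphi\|_{L^2(\Omega_{k-1})}\le\|\varphi\|_{H^1(\Omega_k)} .
\end{equation}
The function $\Psi_w$ solves the Schr\"odinger equation with energy $E-w^2$, except that it need not satisfy the boundary condition at $t=\ell$. The following lemma computes the defect.

\begin{lemma}\label{lem:green}
For all $\varphi\in H^1(\Omega_k)$,
\begin{equation}\label{eq:green}
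q[\varphi,\Psi_w]+w^2(\varphi,\Psi_w)
=\int_{\Omega_{k-1}}\overline{T\varphi}\;e^{-w\ell}\big(w\psi+\ell'\,\partial_{y_k}\psi\big).
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous in $\varphi$, so we may assume that $\varphi$ is the restriction of a function in $C_c^\infty(\R^{k+d})$. Then $G(X)=\int_\ell^\infty\overline{\varphi(X,t)}\,e^{-wt}\dd t$ is Lipschitz with bounded support, and
\[
\nabla G=\int_\ell^\infty\nabla_X\overline\varphi\;e^{-wt}\dd t-\overline{T\varphi}\;e^{-w\ell}\,\nabla_X\ell .
\]
The eigenvalue equation $\int_{\Omega_{k-1}}(\nabla G\cdot\nabla\psi+(V-E)G\psi)=0$ therefore reads
\[
\int_{\Omega_k}\big(\nabla_X\overline\varphi\cdot\nabla_X\Psi_w+(V-E)\overline\varphi\,\Psi_w\big)
=\int_{\Omega_{k-1}}\overline{T\varphi}\;e^{-w\ell}\,\ell'\,\partial_{y_k}\psi .
\]
In the $t$-direction we have
\[
\int_\ell^\infty\big(\partial_t\overline\varphi\,\partial_t\Psi_w+w^2\overline\varphi\,\Psi_w\big)\dd t
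=-w\psi\int_\ell^\infty\partial_t\big(\overline\varphi\,e^{-wt}\big)\dd t
=\overline{T\varphi}\;e^{-w\ell}\,w\psi .
\]
Integrating this over $X$ and adding the two identities yields \eqref{eq:green}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

Both assertions are obtained by letting $\gamma\to0$ in \eqref{eq:green}.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Suppose that $E+p^2\notin\sigma(H_k)$ for some $p\in\R$. Put $w=\gamma+ip$ and $\lambda=E-w^2$, so that $\lambda\to E+p^2$ as $\gamma\to0$. For small $\gamma$, the resolvent $(H_k-\overline\lambda)^{-1}$ is uniformly bounded on $L^2$, and by \eqref{eq:coercive} also as a map from $L^2$ to $H^1$. For $\varphi=(H_k-\overline\lambda)^{-1}\Psi_w$, the left side of \eqref{eq:green} equals $\|\Psi_w\|^2$. With \eqref{eq:trace} we obtain
\[
\|\Psi_w\|^2\le C\|\varphi\|_{H^1}\le C'\|\Psi_w\| ,
\]
where the constants do not depend on $\gamma$. This is impossible, because $\|\Psi_w\|\to\infty$ as $\gamma\to0$ by \eqref{eq:norm}. Hence $[E,\infty)\subset\sigma(H_k)$.

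To prove $E^k<E$, take $w=\gamma$ and $\varphi=\Psi_\gamma$ in \eqref{eq:green}. By \eqref{eq:norm} and dominated convergence,
\begin{equation}\label{eq:limit}
q[\Psi_\gamma]=\int_{\Omega_{k-1}}e^{-2\gamma\ell}\Big(\frac\gamma2\psi^2+\ell'\psi\,\partial_{y_k}\psi\Big)
\;\xrightarrow{\gamma\to0}\;
\int_{\Omega_{k-1}}\ell'\psi\,\partial_{y_k}\psi
=-\frac{\alpha+\alpha^{-1}}2\int_{\{y_k=0\}}\psi^2\le0 .
\end{equation}
In the last equality we integrated $\frac12\partial_{y_k}(\psi^2)$ over $y_k>0$, where $\ell'=\alpha$, and over $y_k<0$, where $\ell'=-\alpha^{-1}$.

Suppose now that $E^k\ge E$, that is, $q\ge0$. Given $f\in C_c^\infty(\Omega_{k-1})$, let $\varphi(X,t)=f(X)\zeta(t)$, where $\zeta\in C_c^\infty(\R)$ equals $1$ on an interval so large that $T\varphi=f$. The product $(\varphi,\Psi_\gamma)$ stays bounded as $\gamma\to0$. Thus \eqref{eq:green}, the Schwarz inequality for $q$ and \eqref{eq:limit} give
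\[
\bigg|\int_{\Omega_{k-1}}\overline f\,\ell'\,\partial_{y_k}\psi\bigg|^2
=\lim_{\gamma\to0}\big|q[\varphi,\Psi_\gamma]\big|^2
\le q[\varphi]\lim_{\gamma\to0}q[\Psi_\gamma]\le0 .
\]
Since $f$ is arbitrary and $\ell'\ne0$, it follows that $\psi$ does not depend on $y_k\in\R$. This contradicts $\|\psi\|=1$.
\end{proof}

\section{Finiteness of the Discrete Spectrum}\label{sec:finite}

It remains to prove Proposition~\ref{prop:lower}. We show that $q\ge0$ on a subspace of finite codimension. To this end, we split $\Omega_k$ into a bounded region and $k+1$ cones, according to which of $|y|,z_1,\dots,z_k$ is dominant. If $|y|$ is dominant, the potential exceeds $E$. If $z_j$ is dominant, the $j$th wall is out of reach and we compare with $H_{k-1}$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
\emph{Step 1: Localization.}
Let $A=4\max\{\alpha,\alpha^{-1}\}$, and define on $\Omega_k$
\[
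z_0=A|y|,\qquad \rho=\max\{z_0,z_1,\dots,z_k\}.
\]
These functions have Lipschitz constant at most $A$, and $\ell(y_j)\le\rho/4$ for all $j$. For $0\le j\le k$ and $\rho>0$, put
\[
g_j=\Big(\frac{2z_j}{\rho}-1\Big)_+,\qquad
\chi_j=\frac{g_j}{(g_0^2+\dots+g_k^2)^{1/2}} .
\]
Then $\sum_j\chi_j^2=1$, and $\chi_j$ vanishes unless $z_j>\rho/2$. Since $\max_jg_j=1$ and $|\nabla g_j|\le4A/\rho$, we have $\sum_j|\nabla\chi_j|^2\le C_0/\rho^2$ with $C_0$ depending only on $A$ and $k$. For a large number $R$, to be chosen below, let
\[
\theta=\min\Big\{\frac\pi2,\ \frac1{4A}\Big(\ln\frac\rho R\Big)_+\Big\}.
\]
Thus $\theta=0$ for $\rho\le R$, $\theta=\pi/2$ for $\rho\ge e^{2\pi A}R$, and $|\nabla\theta|\le1/(4\rho)$.

The functions $\cos\theta,\ \chi_0\sin\theta,\dots,\chi_k\sin\theta$ are Lipschitz, and their squares add up to $1$. Because $\sum_j\chi_j\nabla\chi_j=0$, the squares of their gradients add up to
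\begin{equation}\label{eq:W}
W=|\nabla\theta|^2+\sin^2\theta\sum_{j=0}^k|\nabla\chi_j|^2
\le\one_{\{\rho>R\}}\Big(\frac1{16\rho^2}+\sum_{j=0}^k|\nabla\chi_j|^2\Big)
\le\frac{1+C_0}{R^2}.
\end{equation}
For $\varphi\in H^1(\Omega_k)$, put $v=\varphi\cos\theta$ and $u_j=\varphi\,\chi_j\sin\theta$. The product rule gives the IMS formula
\begin{equation}\label{eq:ims}
q[\varphi]=q_W[v]+\sum_{j=0}^kq_W[u_j],
\qquad\text{where}\quad q_W[u]=q[u]-\int_{\Omega_k}W|u|^2 .
\end{equation}

\emph{Step 2: The cones.}
We claim that if $R$ is large enough, then $q_W[u_j]\ge0$ for all $j$ and all $\varphi$.

Wherever $u_0\ne0$, we have $|y|>R/(2A)$. By Assumption~\ref{ass}(iii) and \eqref{eq:W}, $V-E\ge|E|/2\ge W$ there for large $R$. This settles the case $j=0$.

For $1\le j\le k$, exchanging $(z_j,y_j)$ with $(z_k,y_k)$ interchanges $\chi_j$ and $\chi_k$. It preserves $\Omega_k$, $\theta$, $W$ and, by Assumption~\ref{ass}(iv), also $V$. It therefore suffices to treat $j=k\ge1$. Let
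\[
B_R=\big\{X\in\Omega_{k-1}\mid\max\{z_0,\dots,z_{k-1}\}\ge R/2\big\}.
\]
Near a point with $\rho>R$ and $X\notin B_R$, the functions $g_0,\dots,g_{k-1}$ vanish, so all $\chi_i$ are constant there. Since $t\le\rho$, it follows from \eqref{eq:W} that
\begin{equation}\label{eq:Waxis}
W(X,t)\le\frac1{t^2}\Big(\frac1{16}+C_0\one_{B_R}(X)\Big).
\end{equation}
Wherever $u_k\neq0$, we have $t>\rho/2>R/2$ and hence $t-\ell(y_k)>\rho/4>R/4$. Extended by zero, $u_k$ thus belongs to $H^1(\Omega_{k-1}\times(0,\infty))$ and vanishes for $t\le R/2$. Write $f_t=u_k(\cdot,t)$ and $q'[f]=h_{k-1}[f]-E\|f\|^2\ge0$. Hardy's inequality \eqref{eq:hardy} in the variable $t$ and \eqref{eq:Waxis} yield
\begin{equation}\label{eq:slices}
q_W[u_k]\ge\int_{R/2}^\infty\Big(q'[f_t]+\frac3{16t^2}\|f_t\|^2-\frac{C_0}{t^2}\|\one_{B_R}f_t\|^2\Big)\dd t .
\end{equation}

Let $P$ be the orthogonal projection onto $\ker(H_{k-1}-E)$. By hypothesis, $P$ has finite rank and $H_{k-1}-E\ge\kappa(1-P)$ for some $\kappa>0$. Splitting $f=Pf+(1-P)f$, we find for all $f\in H^1(\Omega_{k-1})$
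\begin{equation}\label{eq:tail}
\|\one_{B_R}f\|^2\le2\|\one_{B_R}P\|^2\|f\|^2+\frac2\kappa\,q'[f].
\end{equation}
As $R\to\infty$, we have $\one_{B_R}\to0$ strongly, and so $\|\one_{B_R}P\|\to0$. For large $R$, therefore, $2C_0\|\one_{B_R}P\|^2\le3/16$ and $2C_0/\kappa\le(R/2)^2$. By \eqref{eq:tail}, the integrand in \eqref{eq:slices} is then non-negative, which proves the claim.

\emph{Step 3: The bounded region.}
Fix $R$ as in Step 2. The function $v$ vanishes outside the bounded convex set $K=\Omega_k\cap\{\rho<e^{2\pi A}R\}$. By \eqref{eq:ims}, \eqref{eq:coercive} and \eqref{eq:W}, there is a constant $C_1$ such that
\[
q[\varphi]\ge q_W[v]\ge\frac12\int_K\big(|\nabla v|^2-C_1|v|^2\big).
\]
Since $H^1(K)$ embeds compactly into $L^2(K)$, the Neumann Laplacian on $K$ has discrete spectrum. Let $n$ be the number of its eigenvalues below $C_1$, counted with multiplicity. If $v=\varphi\cos\theta$ is orthogonal to the corresponding eigenfunctions, then $q[\varphi]\ge0$. This imposes $n$ linear conditions on $\varphi$. On the other hand, $q[\varphi]<0$ for every non-zero $\varphi$ in the spectral subspace of $H_k$ for $(-\infty,E)$. Hence $N(H_k,E)\le n$.
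\end{proof}

\appendix
\section{Appendix}

For completeness, we verify the form bound on the potential, in the variables of Remark~\ref{rem:scale}.

\begin{lemma}\label{lem:form}
Let $0\le k\le d$. For every $\delta>0$ there is a constant $C_\delta$ such that
\begin{equation}\label{eq:form}
\int_{\Omega_k}|V||\varphi|^2\le\delta\|\nabla\varphi\|^2+C_\delta\|\varphi\|^2
\qquad\text{for all }\varphi\in H^1(\Omega_k).
\end{equation}
\end{lemma}

\begin{proof}
By Assumption~\ref{ass}(i), $V$ is the sum of a bounded function and a function of arbitrarily small $L^r$-norm. H\"older's inequality and the Sobolev embedding $H^1(\R^d)\subset L^{2r/(r-1)}(\R^d)$ then give \eqref{eq:form} on $\Omega_0=\R^d$. By even reflection across the faces, the same bound holds on every translate of $(0,\infty)^k\times\R^{d-k}$, with both constants multiplied by $2^k$.

Now replace $z_j$ by $\xi_j=z_j-\alpha y_j$ for $1\le j\le k$. This change of variables has determinant $1$ and turns $\Omega_k$ into the set where $\xi_j>0$ and $y_j>-\xi_j/(\alpha+\alpha^{-1})$ for $1\le j\le k$. For fixed $\xi$, the variable $y$ thus ranges over one of the translates above, and the $y$-gradient of $\varphi$ is at most $(1+\alpha^2)^{1/2}|\nabla\varphi|$ in absolute value. Applying the bound in $y$ and integrating over $\xi$ gives \eqref{eq:form}, since $\delta$ was arbitrary.
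\end{proof}

\end{document}
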